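# Non-uniqueness and non-convexity of optimal composite membranes in convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chanillo, Grieser, Imai, Kurata and Ohnishi conjectured in 2000 that in a convex domain of $\mathbb R^n$ the optimal composite membrane is unique and its heavy part is convex. We disprove both assertions. Uniqueness fails in every dimension $n\ge4$, and convexity fails in every dimension $n\ge6$. The domain may be a rectangular box, or uniformly convex with analytic boundary. The ratio of the two densities may be arbitrarily close to 1.

## 1. The problem and the results

Let $\Omega\subset\mathbb R^n$ be a bounded convex domain with first Dirichlet eigenvalue $\mu_\Omega$, and let $\alpha>0$. For measurable $E\subset\Omega$ put
$$\lambda_\Omega(E)=\min\Big\{\int_\Omega|\nabla u|^2-\alpha\int_Eu^2:\ u\in H^1_0(\Omega),\ \|u\|_2=1\Big\}.$$
Call $E$ *optimal* for $(\Omega,\alpha,m)$ if it minimizes $\lambda_\Omega$ among sets of volume $m$. Sets differing by a null set are identified. In the terminology of [1], $D=\Omega\setminus E$ is an optimal configuration. Optimal sets always exist [1, Theorem 1].

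For $\alpha<\mu_\Omega$ this is the *composite membrane problem*: build a membrane of given shape and mass from two materials so that its fundamental frequency is as low as possible [1, Theorem 13]. The heavy material occupies $E$, and the ratio of the densities is
$$1+\alpha/\lambda_\Omega(E)\le\mu_\Omega/(\mu_\Omega-\alpha).$$

**Conjecture** ([1, question (CX) and Section 6]; see also [2, Section 3, Problems 1 and 2]). *If $\Omega$ is convex, the optimal set is unique and convex.*

### Previous results

The problem goes back to Krein in dimension one and to Cox and McLaughlin [3]. The following is known.

* In a ball the optimal set is unique and is a ball [1, Corollary 5].
* In a convex domain, every optimal set has all the reflection symmetries of the domain [1, Theorem 4].
* In a $C^2$ convex domain, optimal sets are convex when $\alpha<\alpha_0(\Omega,m)$ [1, Theorem 9].
* Uniqueness fails, through symmetry breaking, in thin annuli and dumbbells [1, Theorems 6 and 7]. These domains are not convex.
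* Chanillo and Kenig [4] proved a weak uniqueness theorem, and uniqueness in planar convex domains under additional assumptions. For regularity of the free boundary see [4, 5, 6].
* For the related problem with a sign-changing weight, optimal sets of small volume are nearly spherical. This was proved by Mazzoleni, Pellacci and Verzini [7] for Neumann conditions, refined in [8], and proved for Dirichlet conditions in [9].

To my knowledge, neither half of the conjecture had been decided in any dimension $n\ge2$.

### New results

**Theorem A.** *Let $n\ge4$ and $\eta>0$. There are a rectangular box $\Omega\subset\mathbb R^n$, a number $0<\alpha<\eta\mu_\Omega$ and a volume $m\in(0,|\Omega|)$ for which there are two different optimal sets. No isometry of $\Omega$ maps one to the other.*

**Theorem B.** *Let $n\ge6$ and $\eta>0$. There are a rectangular box $\Omega\subset\mathbb R^n$, a number $0<\alpha<\eta\mu_\Omega$ and a volume $m\in(0,|\Omega|)$ for which no optimal set is convex.*

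*In both theorems the box can be replaced by a uniformly convex domain with real-analytic boundary.*

We do not decide uniqueness for $n=2,3$, or convexity for $2\le n\le5$.

### Method

The key idea comes from [7]. One lets the volume of the optimal set tend to zero and blows up. The shape is then read from a limit problem on the whole space, which is analysed with the bathtub principle and symmetrization.

In [7] the blow-up is isotropic and the limit is a ball. We blow up anisotropically in a thin box, with $\alpha$ tuned to the volume. The limit problem then describes a self-attracting body in a quadratic well.

For Theorem A, we show that its maximizers must jump from a thin needle to a concentrated body as the volume grows. For Theorem B, a second limit gives a free energy of aggregation–diffusion type (cf. [10]), whose optimality conditions are incompatible with convexity.

## 2. Compactness of optimal sets

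**Lemma 1.** *Let $\alpha<\mu_\Omega$, and let $\Omega_i$ be a nondecreasing sequence of convex domains with union $\Omega$, possibly constant. Let $E_i$ be optimal for $(\Omega_i,\alpha,m_i)$, with $m_i\to m$. Then, along a subsequence, $\chi_{E_i}\to\chi_E$ in $L^1$, where $E$ is optimal for $(\Omega,\alpha,m)$.*

*Proof.* The case $m=0$ is trivial, so let $m>0$. Let $\Lambda$ be the minimum for $(\Omega,\alpha,m)$. Approximate a minimizing set in measure by subsets of $\Omega_i$ of volume $m_i$, and use test functions in $C_c^\infty(\Omega)$. This gives $\limsup\lambda_{\Omega_i}(E_i)\le\Lambda$.

Along a subsequence, the normalized nonnegative eigenfunctions converge to some $u$, weakly in $H_0^1(\Omega)$ and strongly in $L^2$, and $\chi_{E_i}$ converges weakly-$*$ to some $g$. Then $0\le g\le1$, $\int g=m$, and
$$\int|\nabla u|^2-\alpha\int gu^2\le\Lambda.$$
Choose $t\ge0$ and a set $E$ of volume $m$ with $\{u>t\}\subset E\subset\{u\ge t\}$. We have
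$$\int(\chi_E-g)u^2=\int(\chi_E-g)(u^2-t^2),$$
and the last integrand is nonnegative. Hence $E$ is optimal, $u$ is its ground state, and this integrand vanishes a.e.

Since $\Lambda\ge\mu_\Omega-\alpha>0$, we have $-\Delta u=(\Lambda+\alpha\chi_E)u>0$. So $\{u=t\}$ is a null set and $g=\chi_E$. Weak-$*$ convergence of indicators to an indicator implies $L^1$ convergence. ∎

When $\Omega$ is a box, we take $\Omega_i$ to be superlevel sets of its first Dirichlet eigenfunction, with levels decreasing to 0. We call these the *rounded boxes*. The logarithm of a product of cosines has negative definite Hessian, so rounded boxes are uniformly convex with analytic boundary. Also $\mu_{\Omega_i}\ge\mu_\Omega$.

## 3. The blow-up

Write $n=k+d$ and $\xi=(p,z)\in\mathbb R^k\times\mathbb R^d$. We need three cases:
$$k\ge3,\ d=1;\qquad k=2,\ d\ge1;\qquad k=d=3.\tag{1}$$
Let $I=(-\pi/2,\pi/2)$. Fix a box $R=\prod_{i=1}^kL_iI$ and numbers $b,M>0$. In this section, constants may depend on $n,R,b,M$, but not on $\varepsilon$ or on the sets considered.

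For small $\varepsilon>0$ put
$$\Omega_\varepsilon=R\times(\varepsilon^nI)^d,\qquad \alpha=b\Big(\frac{\pi}{2\varepsilon}\Big)^d.$$
Since $\mu_{\Omega_\varepsilon}\ge\varepsilon^{-2n}$, we have $\alpha/\mu_{\Omega_\varepsilon}\to0$. Thus $\alpha<\min(\eta,1)\mu_{\Omega_\varepsilon}$ for small $\varepsilon$.

The *blow-up* of $E\subset\Omega_\varepsilon$ is
$$F=\{(p,z):(\varepsilon p,\varepsilon^{n+1}z)\in E\}\subset\varepsilon^{-1}(R\times I^d).$$
We call $F$ optimal when $E$ is. Every bounded measurable set is a blow-up once $\varepsilon$ is small.

Set
$$\psi(p)=\prod_i\cos(p_i/L_i),\quad \varphi(z)=\prod_i\cos z_i,\quad \Psi=\psi\varphi,\quad Z=\int_{R\times I^d}\Psi^2,$$
$$Q_\varepsilon(\xi)=\frac{1-\Psi(\varepsilon\xi)^2}{\varepsilon^2},\qquad Q(\xi)=\sum_i\frac{p_i^2}{L_i^2}+|z|^2.$$
Then $Q_\varepsilon\to Q$ locally uniformly. From $\max\sin^2t_i\le1-\prod\cos^2t_i\le\sum t_i^2$ we get, on $\varepsilon^{-1}(R\times I^d)$,
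$$c_0Q\le Q_\varepsilon\le Q,\qquad c_0=\frac4{n\pi^2}.\tag{2}$$

Let $\nu_i$ and $e_i$ be the Dirichlet eigenvalues and the orthonormal trigonometric eigenfunctions of $R$. The $e_i$ are uniformly bounded. Define
$$G=\sum_{i\ge2}\frac{e_i\otimes e_i}{\nu_i-\nu_1},\qquad \omega_\varepsilon(\xi)=\psi(\varepsilon p)\varphi(\varepsilon z)^2,\qquad \sigma_F(p)=\int\chi_F\,\omega_\varepsilon\,dz,$$
$$N_\varepsilon(F)=\varepsilon^{-k-2}\big\langle\sigma_F(\cdot/\varepsilon),\,G\sigma_F(\cdot/\varepsilon)\big\rangle_{L^2(R)}\ge0.$$
At fixed volume, the optimal $F$ are exactly the maximizers of
$$\mathcal J_\varepsilon(F)=\frac1{\varepsilon^2}\left(\frac{Z\,\big(\mu_{\Omega_\varepsilon}-\lambda_{\Omega_\varepsilon}(E)\big)}{\alpha\varepsilon^n}-|F|\right).$$

**Proposition 2.** *Uniformly over blow-ups with $|F|\le M$,*
$$\mathcal J_\varepsilon(F)=(1+O(\varepsilon))\,bN_\varepsilon(F)-\int_FQ_\varepsilon+O(\varepsilon).$$

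*Proof.* Stretch the thin variables so that the domain becomes $R\times I^d$. Then $\gamma=\mu_{\Omega_\varepsilon}-\lambda_{\Omega_\varepsilon}(E)\ge0$ is the top eigenvalue of $V-A$, where
$$V=\alpha\chi_{\varepsilon F},\qquad A=-\Delta_p-\nu_1+\varepsilon^{-2n}(-\Delta_z-d).$$
The operator $A$ is nonnegative, with kernel spanned by $\Psi$. Let $A[v]$ be its quadratic form. Let $A^{-1}$ be its inverse on $\Psi^\perp$, extended by zero on $\Psi$.

*Step 1: $V$ is small on $\Psi^\perp$.* Write $v\perp\Psi$ as $v=v_0(p)\varphi(z)+v_1$, with $\int v_1\varphi\,dz=0$. The operator $A$ respects this splitting, and $v_0\perp\psi$. The spectral gaps of $R$ and $I^d$ give
$$\|v_0\|_{H^1(R)}^2\le CA[v],\qquad\|v_1\|_2^2\le\varepsilon^{2n}A[v].\tag{3}$$

The function $g(p)=\int\chi_{\varepsilon F}\,dz$ satisfies $0\le g\le\pi^d$ and $\int g\le M\varepsilon^n$. So $\|g\|_r\le C\varepsilon^{d+1}$ for $r=n/(d+1)$. In each case of (1) we have $r>1$ and $r\ge k/2$. Hence $H^1_0(R)\subset L^{2r'}(R)$, where $r'=r/(r-1)$, and
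$$\langle v,Vv\rangle\le2\alpha\|g\|_r\|v_0\|_{2r'}^2+2\alpha\|v_1\|_2^2\le C\varepsilon A[v].\tag{4}$$

*Step 2: second-order expansion.* Put
$$a=\langle\Psi,V\Psi\rangle,\qquad B=\langle V\Psi,A^{-1}V\Psi\rangle=\sup_{0\neq v\perp\Psi}\frac{\langle V\Psi,v\rangle^2}{A[v]}.$$
By Cauchy–Schwarz and (4), $B\le C\varepsilon a$. The ground state is positive, so it is not orthogonal to $\Psi$. Therefore
$$\gamma=\max_{v\perp\Psi}\frac{a+2\langle V\Psi,v\rangle+\langle v,Vv\rangle-A[v]}{Z+\|v\|_2^2}.$$
By (4), $Z\gamma\le a+B/(1-C\varepsilon)$. In particular $\gamma\le Ca\le C\varepsilon^k$. Taking $v=A^{-1}V\Psi$ and using (3) gives $\gamma(Z+CB)\ge a+B$. Hence
$$Z\gamma=a+(1+O(\varepsilon))B.\tag{5}$$

*Step 3: the two terms.* By definition, $a=\alpha\varepsilon^n\big(|F|-\varepsilon^2\int_FQ_\varepsilon\big)$. Since $\int\varphi^2=(\pi/2)^d$, the splitting of $V\Psi$ is
$$V\Psi=b\,\sigma_F(p/\varepsilon)\varphi(z)+f_1,\qquad\|f_1\|_2^2\le\alpha^2M\varepsilon^n.$$
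It follows that
$$B=(\pi/2)^db^2\varepsilon^{k+2}N_\varepsilon(F)+O(\alpha^2\varepsilon^{3n})=\alpha\varepsilon^{n+2}\big(bN_\varepsilon(F)+O(\varepsilon)\big).$$
Substituting in (5) proves the proposition. ∎

Let $\Phi$ be the fundamental solution of $-\Delta$ in $\mathbb R^k$, with $\Phi=-\frac1{2\pi}\log|\cdot|$ for $k=2$. For bounded $F\subset\mathbb R^n$ put
$$N(F)=\iint_{F\times F}\Phi(p-p')\,d\xi\,d\xi'.$$

**Lemma 3.**

*(i) Let $k\ge3$. Then $N_\varepsilon(F)\le2N(F)+O(\varepsilon)$ uniformly for $|F|\le M$. For each fixed bounded $F$, $\liminf_{\varepsilon\to0}N_\varepsilon(F)\ge N(F)$.*

*(ii) Let $k\in\{2,3\}$. There are numbers $c_\varepsilon=O(|\log\varepsilon|)$ such that $N_\varepsilon(F)\le c_\varepsilon+N(F)+C$ whenever $|F|=1$. Moreover, $N_\varepsilon(F)=c_\varepsilon+N(F)+o(1)$ uniformly over sets of volume 1 in any fixed ball.*

*Proof.* The Dirichlet Green operator $\Gamma=\sum\nu_i^{-1}e_i\otimes e_i$ of $R$ has kernel $\Phi(p-p')+h_0(p,p')$. The function $h_0$ is continuous near $(0,0)$. By the maximum principle it is bounded above, and $h_0\le0$ if $k\ge3$. Also $0\le\omega_\varepsilon\le1$, and $\omega_\varepsilon=1+O(\varepsilon^2)$ on bounded sets.

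(i) As quadratic forms,
$$\Gamma-\nu_1^{-1}e_1\otimes e_1\ \le\ G\ \le\ 2\Gamma+C\sum_{\nu_i<2\nu_1}e_i\otimes e_i.$$
Since $\|\sigma_F(\cdot/\varepsilon)\|_1\le |F|\varepsilon^k$, each of the finitely many rank-one terms contributes $O(\varepsilon^{k-2})$. The contribution of $\Gamma$ is
$$\iint_{F\times F}\big[\Phi(p-p')+\varepsilon^{k-2}h_0(\varepsilon p,\varepsilon p')\big]\,\omega_\varepsilon(\xi)\omega_\varepsilon(\xi').$$
Both claims follow.

(ii) For $k\le3$ we have $\sum\nu_i^{-2}<\infty$, so the kernel of $G-\Gamma$ is a uniformly convergent series. Thus $G$ has kernel $\Phi(p-p')+h(p,p')$, with $h$ bounded above and continuous near $(0,0)$. We obtain
$$N_\varepsilon(F)=\varepsilon^{k-2}\iint_{F\times F}\big[\Phi(\varepsilon p-\varepsilon p')+h(\varepsilon p,\varepsilon p')\big]\,\omega_\varepsilon(\xi)\omega_\varepsilon(\xi').$$
This gives the asymptotic formula, with $c_\varepsilon=0$ for $k=3$ and $c_\varepsilon=\frac1{2\pi}\log\frac1\varepsilon+h(0,0)$ for $k=2$. For the upper bound, replace $h$ by a constant $C\ge h$ with $\Phi(p-p')+C\ge0$ on $R\times R$, and then use $\omega_\varepsilon\le1$. ∎

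## 4. Proof of Theorem A

Take $d=1$, $k=n-1\ge3$ and $b=1$. Write $p=(x,y)\in\mathbb R\times\mathbb R^{k-1}$, and let $R=LI\times I^{k-1}$ with $L>1$. Then $Q=x^2/L^2+|y|^2+z^2$. Define the transverse moment
$$S(F)=\int_F\big(|y|^2+z^2\big).$$

**Lemma 4.** *For every bounded measurable $F\subset\mathbb R^n$,*
$$N(F)\le C_n\,S(F)^{1+\frac1{n+2}}.$$

*Proof.* We use the Hardy–Sobolev–Maz'ya inequality [11, 12]. For $k\ge3$, $0\le\tau<2$ and $q=2(k-\tau)/(k-2)$, it states that
$$\Big(\int_{\mathbb R\times\mathbb R^{k-1}}|v|^q|y|^{-\tau}\Big)^{1/q}\le C\|\nabla v\|_2\qquad\text{for all }v\in\dot H^1(\mathbb R^k).$$
Take $\tau=\frac{k+6}{k+2}$, which is less than 2 because $k\ge3$. Then $q=\frac{2(k+3)}{k+2}$ and $\tau+3=2q$.

Let $\rho(p)=\int\chi_F\,dz$ and $v=\Phi*\rho$, so that $N(F)=\int\rho v=\|\nabla v\|_2^2$. The bathtub principle on each line in the $z$ direction gives
$$S(F)\ge\int\Big(|y|^2\rho+\frac{\rho^3}{12}\Big).$$
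By Hölder's inequality,
$$N(F)\le\Big(\int\rho^3\Big)^{\frac1{2q}}\Big(\int|y|^2\rho\Big)^{\frac\tau{2q}}\Big(\int v^q|y|^{-\tau}\Big)^{\frac1q}\le C\,S(F)^{1-\frac1q}N(F)^{\frac12}.$$
Finally, $2-2/q=1+1/(n+2)$. ∎

We choose the parameters in the following order.

1. By Lemma 4, fix $\theta>0$, depending only on $n$, such that $S(F)\le\theta$ implies $3N(F)\le\frac{c_0}2S(F)$.
2. Fix a ball $B_0$ centred at 0 with $N(B_0)>\int_{B_0}|\xi|^2$. This is possible because the two sides are proportional to the powers $n+3$ and $n+2$ of the radius. Put $M=|B_0|$.
3. Fix $L>1$ so large that every ellipsoid $\{Q<t\}$ of volume at most $M$ satisfies $\int_{\{Q<t\}} Q\le c_0\theta/4$. This is possible because these integrals are at most $C_nM^{1+2/n}L^{-2/n}$.

Now let $\varepsilon\to0$. Proposition 2, Lemma 3(i) and (2) give three facts.

* If $|F|\le M$ and $S(F)\le\theta$, then
$$\mathcal J_\varepsilon(F)\le3N(F)-c_0S(F)+O(\varepsilon)\le-\tfrac{c_0}2S(F)+O(\varepsilon).$$
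* At every volume in $[0,M]$, the maximum of $\mathcal J_\varepsilon$ is at least $-c_0\theta/4-O(\varepsilon)$. To see this, test with the ellipsoid and use $N_\varepsilon\ge0$.
* At volume $M$, the maximum is at least $\mathcal J_\varepsilon(B_0)$, and $\liminf\mathcal J_\varepsilon(B_0)>0$.

Fix a sufficiently small $\varepsilon$. Then:

$(*)$ *No optimal $F$ with $|F|\le M$ has $S(F)=\theta$, and every optimal $F$ with $|F|=M$ has $S(F)>\theta$.*

Let $\mathcal M_-$ be the set of volumes in $[0,M]$ at which some optimal $F$ has $S(F)\le\theta$. Define $\mathcal M_+$ in the same way with $S(F)\ge\theta$. These sets cover $[0,M]$, with $0\in\mathcal M_-$ and $M\in\mathcal M_+$. They are closed by Lemma 1, since $S$ is $L^1$-continuous on subsets of a bounded set.

Since $[0,M]$ is connected, they have a common point. By $(*)$, at this volume there are optimal sets $F_-$ and $F_+$ with
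$$S(F_-)<\theta<S(F_+).$$
The volume is positive because $S(F_+)>0$. This proves non-uniqueness in the box.

Keep $\alpha$ and the blow-up map fixed. By Lemma 1, $(*)$ also holds for the optimal sets of all rounded boxes sufficiently close to $\Omega_\varepsilon$. The same connectedness argument gives non-uniqueness there.

Finally, the covariance matrix of the box, or of a close rounded box, has three distinct eigenvalues. Its eigenspaces are the $x$, $y$ and $z$ subspaces. Every isometry of the domain preserves these subspaces, and therefore preserves $S$. So no isometry maps one optimal set to the other. ∎

## 5. Theorem B: reduction to a problem for densities

Put $j=1$ if $n\ge7$ and $j=2$ if $n=6$, and let $\ell=n-j$. We apply Section 3 with $k=j+1$ and $d=\ell-1$, which is allowed by (1). Write
$$p=(x,y)\in\mathbb R^j\times\mathbb R,\qquad\zeta=(y,z)\in\mathbb R^\ell,\qquad R=(LI)^j\times I.$$
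Then $Q=|x|^2/L^2+|\zeta|^2$, and $\Phi$ is a positive multiple of
$$K=-\log|\cdot|\quad(j=1),\qquad K=|\cdot|^{-1}\quad(j=2).$$

Let $\mathcal P$ be the set of bounded, compactly supported probability densities on $\mathbb R^j$. Let $\mathcal C\subset\mathcal P$ consist of the radial densities whose support is a ball on which $\rho^{1/\ell}$ is concave. Define
$$W(\rho)=\iint K(x-x')\rho(x)\rho(x'),\qquad H(\rho)=\int\rho^{1+2/\ell},\qquad J_\beta=\beta W-H.$$

**Proposition 5.** *Suppose that for all $b,L>0$ there are arbitrarily small $\varepsilon$ for which some optimal $F$ of volume 1 is convex. Then $\sup_{\mathcal C}J_\beta=\sup_{\mathcal P}J_\beta$ for every $\beta>0$.*

*Proof. Step 1: the limit $\varepsilon\to0$.* Fix $b$ and $L$, and let $F_\varepsilon$ be closed convex optimal sets of volume 1. By [1, Theorem 4], they are symmetric in every coordinate hyperplane.

Let $a_i=\max_{F_\varepsilon}|\xi_i|$ and $a=\max_ia_i$. The set $F_\varepsilon$ lies in the box with half-sides $a_i$ and contains the cross-polytope with half-axes $a_i$. Hence $\prod a_i$ is bounded above and below, $a\ge\frac12$, and by (2),
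$$\int_{F_\varepsilon}Q_\varepsilon\ge ca^2.$$

The $p$-marginal of $F_\varepsilon$ is a probability density bounded by $(2a)^d$. Split its potential at distance $(2a)^{-d/k}$. This gives $N(F_\varepsilon)\le C+C\log(2a)$ if $k=2$, and $N(F_\varepsilon)\le Ca$ if $k=d=3$.

Compare $F_\varepsilon$ with a fixed ball of volume 1. Proposition 2 and Lemma 3(ii), together with $\varepsilon c_\varepsilon\to0$, yield
$$bc_\varepsilon-C\le\mathcal J_\varepsilon(F_\varepsilon)\le bc_\varepsilon+Ca-ca^2.$$
So $a$ is bounded. By Blaschke's selection theorem, a subsequence of the $F_\varepsilon$ converges in measure to a convex body of volume 1.

On sets of volume 1 in a fixed ball, $\mathcal J_\varepsilon-bc_\varepsilon$ converges uniformly to the $L^1$-continuous functional
$$bN(F)-\int_FQ.\tag{6}$$
Therefore (6) has a convex maximizer among all bounded sets of volume 1.

*Step 2: the limit $L\to\infty$.* Fix $\beta>0$ and $\delta\in(0,1)$, and take $L=\delta^{-2}$. Make the volume-preserving substitution $(x,\zeta)\mapsto(tx,\delta t\zeta)$, where $t^n\delta^\ell=1$.

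Let $m_\ell$ be the integral of $|\zeta|^2$ over the centred ball of volume 1 in $\mathbb R^\ell$. For a suitable $b>0$, up to a positive factor and an additive constant, (6) becomes
$$J^\delta(F)=\beta\iint_{F\times F}K\big(x-x',\delta(y-y')\big)-\frac1{m_\ell}\int_F\big(|\zeta|^2+\delta^2|x|^2\big).$$
Thus $J^\delta$ has a convex maximizer $F^\delta$ among bounded sets of volume 1.

If $F$ has $x$-marginal $\rho$, the bathtub principle gives $\int_F|\zeta|^2\ge m_\ell H(\rho)$. Equality holds when the sections of $F$ at fixed $x$ are centred balls. Since $K$ is radially decreasing, it follows that $J^\delta(F)\le J_\beta(\rho)$.

Let $\rho_\delta$ be the marginal of $F^\delta$. By the Brunn–Minkowski inequality, $\rho_\delta^{1/\ell}$ is concave on its convex support. Schwarz symmetrization preserves convexity of its subgraph, so the symmetric decreasing rearrangement $\rho_\delta^*$ lies in $\mathcal C$. Rearrangement preserves $H$ and, by Riesz's inequality, does not decrease $W$. (For $j=1$, apply Riesz's inequality to $(C+K)_+$ with $C$ large.) Hence
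$$J^\delta(F^\delta)\le\sup_{\mathcal C}J_\beta.$$

Given any $\rho\in\mathcal P$, let $F$ be the set with marginal $\rho$ whose sections are centred balls. By monotone convergence,
$$J_\beta(\rho)=\lim_{\delta\downarrow0}J^\delta(F)\le\sup_{\mathcal C}J_\beta.\qquad∎$$

In Section 6 we prove the following.

**Proposition 6.** *If $j=1$ and $\ell\ge6$, or if $j=2$ and $\ell=4$, there is $\beta>0$ with $\sup_{\mathcal C}J_\beta<\sup_{\mathcal P}J_\beta$.*

*Proof of Theorem B.* By Propositions 5 and 6, there are $b$ and $L$ such that, for all small $\varepsilon$, no optimal $F$ of volume 1 is convex. This proves the theorem for boxes.

Fix such a box, with its $\alpha$ and $m$. Suppose that rounded boxes arbitrarily close to it had convex optimal sets. Lemma 1 and Blaschke's theorem would then give a convex optimal set in the box, a contradiction. ∎

## 6. Proof of Proposition 6

Let $\mathcal C_1$ consist of the members of $\mathcal C$ whose support is the unit ball. They are radially nonincreasing and satisfy
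$$\rho(0)(1-|x|)_+^\ell\le\rho(x)\le\rho(0).$$
So $\rho(0)$ is bounded above and below on $\mathcal C_1$. By Helly's theorem, $\mathcal C_1$ is sequentially compact for a.e. convergence. Both $W$ and $H$ are continuous on it, by dominated convergence. Every member of $\mathcal C$ is a dilate $\rho_t=t^{-j}\rho(\cdot/t)$ of some $\rho\in\mathcal C_1$.

In each case we find a maximizer over $\mathcal C$ and show that it cannot maximize over $\mathcal P$. The estimates compare a concave function with a cone, as in the classical inequalities of Favard and Berwald.

### 6.1. The case $j=1$, $\ell\ge6$

Take $\beta=1$. We have
$$J_1(\rho_t)=W(\rho)-\log t-t^{-2/\ell}H(\rho).$$
This tends to $-\infty$ as $t\to0$ or $t\to\infty$, uniformly on $\mathcal C_1$. So $J_1$ has a maximizer $\rho$ over $\mathcal C$, with support $[-a,a]$. Suppose that it also maximizes over $\mathcal P$.

Write
$$\langle f\rangle=2\int_0^af\rho,\qquad s=\rho^{1/\ell},\qquad w=s^2/\langle s^2\rangle.$$

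**Two identities.** Push $\rho$ forward by $x\mapsto x+\tau x^r$, for $r=1,3,5$ and small $\tau$. The value of $J_1$ becomes
$$W(\rho)-\iint\log\Big(1+\tau\frac{x^r-x'^r}{x-x'}\Big)\rho(x)\rho(x')-\int\rho^{1+2/\ell}\,(1+\tau rx^{r-1})^{-2/\ell}.$$
Its derivative at $\tau=0$ vanishes. For $r=1$ this gives $\frac2\ell\langle s^2\rangle=1$. Since $\rho$ is even, $r=3$ and $r=5$ then give
$$\frac{\langle x^2w\rangle}{\langle x^2\rangle}=\frac23,\qquad 5\,\frac{\langle x^4w\rangle}{\langle x^4\rangle}=2+\frac1\kappa,\qquad\text{where }\ \kappa=\frac{\langle x^4\rangle}{\langle x^2\rangle^2}.\tag{7}$$

**Comparison with a cone.** On $(0,a)$ define
$$v(x)=\Big(2\int_x^a\rho\Big)^{1/(\ell+1)},\qquad w_0=\frac{v^2}{\langle v^2\rangle}.$$
Under the measure $2\rho\,dx$, the variable $v$ has density $(\ell+1)v^\ell$ on $(0,1)$.

The function $s$ is concave and nonincreasing on $(0,a)$. Bounding it by its tangent line gives
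$$(\ell+1)|s'(x)|\int_x^as^\ell\le s(x)^{\ell+1}\quad\text{for a.e. }x.$$
By differentiation, $s^{\ell+1}/\int_x^as^\ell$ is nondecreasing, and hence so is $s/v$. Since $v'=-\frac2{\ell+1}(s/v)^\ell$, the function $v$ is concave, with $v(0)=1$. Consequently
$$\frac{w_0}{w}\quad\text{and}\quad\frac{x}{1-v}\quad\text{are nonincreasing on }(0,a).$$

We use the following form of Chebyshev's inequality.

(C) *If $f,g>0$, $\langle f\rangle=\langle g\rangle$, and both $f/g$ and $h$ are nonincreasing, then $\langle fh\rangle\ge\langle gh\rangle$.*

Indeed, $(f-g)(h-h(x_0))\ge0$, where $x_0$ is a point at which $f-g$ changes sign.

Apply (C) first to the normalized functions $x^r$ and $(1-v)^r$, with $h=w$. Then apply it to $w_0$ and $w$, with $h=-(1-v)^r$. Evaluating the beta integrals, we obtain
$$\frac{\langle x^rw\rangle}{\langle x^r\rangle}\ge\frac{\langle(1-v)^rw\rangle}{\langle(1-v)^r\rangle}\ge\frac{\langle(1-v)^rw_0\rangle}{\langle(1-v)^r\rangle}=\frac{(\ell+2)(\ell+3)}{(\ell+r+2)(\ell+r+3)}.\tag{8}$$

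**Conclusion for $\ell\ge7$.** With $r=2$, the right side of (8) is at least $15/22>2/3$. This contradicts (7).

**Conclusion for $\ell=6$.** With $r=4$, the right side of (8) is $6/13$. So (7) gives $2+1/\kappa\ge30/13$, that is,
$$\kappa\le13/4.\tag{9}$$

Let $\Theta(t)=(1-t)_+^2$. Convexity of $\Theta$, and (C) with $h=\Theta'(w)$, give
$$\langle\Theta(w_0)-\Theta(w)\rangle\ge\langle\Theta'(w)(w_0-w)\rangle\ge0.$$
Here $w_0=\frac97v^2$, so
$$\langle\Theta(w)\rangle\le\int_0^{\sqrt{7/9}}7v^6\Big(1-\frac97v^2\Big)^2dv=\frac8{99}\Big(\frac79\Big)^{7/2}.$$
By (7) and Cauchy–Schwarz,
$$\frac13=\frac{\langle x^2(1-w)\rangle}{\langle x^2\rangle}\le\kappa^{1/2}\langle\Theta(w)\rangle^{1/2}.$$
Hence $\kappa\ge\frac{11}8(9/7)^{7/2}$. Since $(9/7)^7>5.8>(26/11)^2$, this gives $\kappa>13/4$, contradicting (9).

### 6.2. The case $j=2$, $\ell=4$

Here $H=\int\rho^{3/2}$, and both $W$ and $H$ are multiplied by $1/t$ under $\rho\mapsto\rho_t$. Let $\beta=\min_{\mathcal C_1}H/W>0$, attained at $\rho\in\mathcal C_1$. Then $\sup_{\mathcal C}J_\beta=J_\beta(\rho)=0$. Suppose that $\rho$ also maximizes over $\mathcal P$.

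**A lower bound for $W(\rho)$.** Let $\sigma\in\mathcal P$ be supported in $\{1<|x|<1+\delta\}$. Differentiate $J_\beta((1-\tau)\rho+\tau\sigma)$ at $\tau=0^+$. Using $H(\rho)=\beta W(\rho)$, we get
$$0\ge2\beta\int\sigma\,(K*\rho)-2\beta W(\rho)+\frac32H(\rho)=2\beta\int\sigma\,(K*\rho)-\frac\beta2W(\rho).$$
In the plane, $1/|x|$ is subharmonic away from 0. Since $\rho$ is radial, the mean value inequality gives $K*\rho(x)\ge1/|x|$ for $|x|>1$. Letting $\delta\to0$ yields
$$W(\rho)\ge4.\tag{10}$$

**Comparison with a cone.** Let $\rho_0=\frac{15}\pi(1-|x|)_+^4\in\mathcal C_1$. Concavity of $\rho^{1/4}$ implies that $\rho/\rho_0$ is radially nondecreasing in the unit disc. So $\rho-\rho_0$ has mean zero and changes sign at most once, from negative to positive.

The function $K*(\rho+\rho_0)$ is radially nonincreasing, being a convolution of two such functions. Therefore
$$W(\rho)-W(\rho_0)=\int(\rho-\rho_0)\,K*(\rho+\rho_0)\le0.\tag{11}$$

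**The energy of the cone.** Let $\mathbf K(\tau)=\int_0^{\pi/2}(1-\tau^2\sin^2\vartheta)^{-1/2}d\vartheta$ be the complete elliptic integral. For $|x|=r$ and $|x'|=\tau r<r$, the angular mean of $|x-x'|^{-1}$ is $2\mathbf K(\tau)/(\pi r)$. Under $\rho_0$, the radius has density $30r(1-r)^4$. Hence
$$W(\rho_0)=\frac{3600}\pi\int_0^1\tau\mathbf K(\tau)\int_0^1r^2(1-r)^4(1-\tau r)^4\,dr\,d\tau.$$
Expanding $(1-\tau r)^4$ and writing $t_i=\int_0^1\tau^i\mathbf K(\tau)\,d\tau$, we get
$$W(\rho_0)=\frac{3600}\pi\Big(\frac{t_1}{105}-\frac{t_2}{70}+\frac{t_3}{105}-\frac{t_4}{315}+\frac{t_5}{2310}\Big).$$

Classically, $t_0=2\mathsf G$, where $\mathsf G=0.91596\ldots$ is Catalan's constant. Legendre's equation reads $(\tau(1-\tau^2)\mathbf K')'=\tau\mathbf K$, and $(1-\tau^2)\mathbf K'\to1$ as $\tau\to1$. Integration by parts gives $t_1=1$ and $i^2t_i=(i-1)^2t_{i-2}+1$ for $i\ge2$. Thus
$$t_2=\frac{2\mathsf G+1}4,\qquad t_3=\frac59,\qquad t_4=\frac{18\mathsf G+13}{64},\qquad t_5=\frac{89}{225}.$$
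The bracket above equals
$$\frac1{105}-\frac1{280}+\frac1{189}-\frac{13}{20160}+\frac{89}{519750}-\frac{9\mathsf G}{1120}<0.01077-0.00735=0.00342.$$
So $W(\rho_0)<12.32/\pi<4$. Together with (11), this contradicts (10).

This proves Proposition 6 and completes the proof of Theorem B. ∎
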